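\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Powers of zero-cycles and O'Grady's filtration]{On powers of zero-cycles and O'Grady's filtration on a $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

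\begin{abstract}
If a zero-cycle of degree zero on a projective $K3$ surface $S$ lies in the $d$-th step of O'Grady's filtration, then its $(d+1)$-st power vanishes in $\CH_0(S^{d+1})$. We prove that the converse fails for every $S$ and every $d\geq 1$. The counterexamples are supported on the vertices of triangles of elliptic curves. Their position in the filtration is determined by means of Mumford's theorem and the holonomy of a foliation on the threefold of triangles. We deduce that every Hilbert scheme $S^{[n]}$, $n\geq 2$, contains points with countable orbit under rational equivalence whose class lies in step $\lfloor n/2\rfloor$ of Voisin's filtration.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $S$ be a complex projective $K3$ surface. The group $A(S)$ of zero-cycles of degree zero modulo rational equivalence is infinite-dimensional, by a theorem of Mumford \cite{Mu}. Beauville and Voisin \cite{BV} found that all points lying on rational curves of $S$ have the same class $o$. Writing $\bar x:=[x]-o$ for $x\in S$, one obtains an increasing sequence of subsets
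\[
\Sigma_n:=\{\bar x_1+\cdots+\bar x_n \; | \; x_1,\ldots,x_n\in S\}, \qquad \Sigma_0:=\{0\},
\]
whose union is $A(S)$. This is the degree zero part of the filtration introduced by O'Grady \cite{OG}. It controls the second Chern classes of simple sheaves and is preserved by derived equivalences \cite{OG,V2,SYZ}. Voisin \cite{V2} showed that it also measures the dimension of orbits under rational equivalence, and this led her to define a filtration $S_\bullet\CH_0(X)$ for any projective hyperk\"ahler manifold $X$ \cite{V3}.

It is hard to decide whether a given cycle belongs to $\Sigma_d$, but there is a natural equation that it must satisfy. One has $\bar x\times\bar x=0$ in $\CH_0(S\times S)$ for all $x$, by \cite{BV}. Therefore
\begin{equation}\label{eq:impl}
z\in\Sigma_d \; \Longrightarrow \; z^{d+1}:=z\times\cdots\times z=0 \;\mbox{ in }\; \CH_0(S^{d+1}).
\end{equation}
In terms of the {\it rank} and the {\it nilpotence index}
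\[
\rk(z):=\min\{n \; | \; z\in\Sigma_n\},\qquad \nil(z):=\min\{d \; | \; z^{d+1}=0\},
\]
this reads $\nil(z)\leq\rk(z)$. The same inequality holds for a bivector in an exterior algebra, where it is an equality. We address the following question.

\medskip
\noindent{\bf Problem.} Does the equation $z^{d+1}=0$ characterize $\Sigma_d$?
\medskip

The problem arises from the work of Barros, Flapan, Marian and Silversmith \cite{BFMS} and of Vial \cite{Vi}, who use vanishings of this kind to study the filtration on the zero-cycles of moduli spaces of sheaves on $S$. The various resulting filtrations by {\it subgroups} are known to agree with Voisin's, by \cite{Vi} and a theorem of Li and Zhang \cite{LZ}. These results do not compare the two conditions in \eqref{eq:impl} for an individual cycle, and to our knowledge the answer was not known for any $S$ and any $d\geq1$. A positive answer for $d=1$ would imply Bloch's conjecture for all self-correspondences of $S$ (see Remark \ref{rem:bloch}).

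We show that the answer is always negative.

\vspace{0.4cm}
\noindent{\bf Theorem \ref{thm:main}.} {\it Let $S$ be any complex projective $K3$ surface and let $d,n$ be integers with $1\leq d\leq n\leq 2d$. Then there is a cycle $z\in A(S)$ with $\nil(z)=d$ and $\rk(z)=n$.}
\vspace{0.4cm}

In particular, every $S$ carries a cycle of square zero that is not of the form $\bar x$. For Hilbert schemes, it follows that the position of the class of a point in Voisin's filtration does not determine the dimension of its orbit, although the filtration is defined by those dimensions.

\vspace{0.4cm}
\noindent{\bf Theorem \ref{thm:hilb}.} {\it Let $S$ be any complex projective $K3$ surface and $n\geq2$. Then there is a point $\xi\in S^{[n]}$ whose orbit under rational equivalence is countable and whose class lies in $S_{\lfloor n/2\rfloor}\CH_0(S^{[n]})$.}
\vspace{0.4cm}

The cycles are easy to describe. Any two points $x,y$ on an elliptic curve in $S$ satisfy $\bar x\times\bar y+\bar y\times\bar x=0$. Hence, if $x,y_1,y_2$ are the vertices of a triangle whose sides are elliptic curves, the cycle
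\[
z=N\bar x+\bar y_1+\bar y_2
\]
has square zero for every integer $N$. Each side moves in a one-dimensional family, so the triangles are parametrized by a threefold $W$. We prove that $z\notin\Sigma_1$ if $N$ is large and the triangle is very general. Sums of such cycles and of points then give the other cases of Theorem \ref{thm:main}.

The difficulty is to exclude all rational equivalences between $z$ and a cycle $\bar u$. Let $\sigma$ be the holomorphic two-form of $S$. The usual application of Mumford's theorem bounds the rank of $z$ from below by half the rank of
\[
Nx^*\sigma+y_1^*\sigma+y_2^*\sigma ,
\]
which on a threefold only gives $\rk(z)\geq1$. However, if all the cycles $z$ had rank one, the kernel of this form would be a foliation with algebraic leaves, and this is what we rule out. For large $N$ the foliation is a small perturbation of the fibration obtained by fixing $x$. To first order in $1/N$, its holonomy is given by the Hamiltonian vector fields of the periods of the two sides through $x$. When both sides vary in moduli, as we may assume by a theorem of Chen and Gounelas \cite{CG}, the real Lie algebra generated by these four fields is dense among all formal Hamiltonian fields. This produces a holonomy map with a hyperbolic fixed point, which cannot exist if the leaves are algebraic.

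Several ingredients have well-known precedents. Isotropy is used to bound orbits in \cite{Mu,V2}. The first-order computation of the holonomy is the classical one of Poincar\'e and Pontryagin. Flows in the closure of a pseudogroup are a standard tool in the theory of holomorphic foliations, see \cite{Na,LR}, and the dynamics of translations along two elliptic fibrations is studied in \cite{CD}. Our Lie algebra argument reproves a small case of Cartan's classification \cite{Ca}.

In \S\,\ref{S:cycles} we reduce the problem to a statement on two-forms. The holonomy criterion is proved in \S\,\ref{S:hol}, and its hypothesis is verified for periods of elliptic curves in \S\,\ref{S:periods}. We construct the triangles and prove Theorem \ref{thm:main} in \S\,\ref{S:triangles}, and treat Hilbert schemes in \S\,\ref{S:hilb}. Throughout, {\it very general} means outside a countable union of proper closed subvarieties.

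\section{Zero-cycles and two-forms}\label{S:cycles}

This section contains the two tools that bound $\rk$ and $\nil$. Elliptic curves give upper bounds, and Mumford's theorem gives lower bounds.

\subsection{Cycles on elliptic curves}\label{SS:ell}

Consider the graded commutative $\QQ$-algebra
\[
R=\bigoplus_{k\geq0}R_k,\qquad R_k:=\big(\CH_0(S^k)_\QQ\big)^{\mathfrak S_k},
\]
whose multiplication is the symmetrized exterior product. By Roitman's theorem \cite{Ro}, the groups $\CH_0(S^k)$ are torsion free. Thus the divisible group $A(S)$ is a $\QQ$-subspace of $R_1$, and the vanishing of $z^k$ may be tested in $R$. We recall from \cite[\S\,2]{BV} that
\begin{equation}\label{eq:BV}
\bar x^2=0\quad\mbox{for all } x\in S.
\end{equation}
By the theorem of Bogomolov and Mumford \cite{MM}, there is an ample divisor on $S$ all of whose components are rational. Consequently
\begin{equation}\label{eq:o}
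\mbox{every complete curve in $S$ contains a point of class $o$.}
\end{equation}

\begin{lemma}\label{lem:ell}
Let $e:E\to S$ be a nonconstant morphism from a smooth projective curve of genus one. Then the cycles $\overline{e(p)}$, $p\in E$, form a subgroup of $A(S)$, and the product in $R$ of any two of them is zero.
\end{lemma}

\begin{proof}
By \eqref{eq:o} we can choose an origin on $E$ whose image has class $o$. Then $p\mapsto\overline{e(p)}$ is a group homomorphism. If $u,v$ lie in its image, then $u^2=v^2=(u+v)^2=0$ by \eqref{eq:BV}, whence $uv=0$.
\end{proof}

\subsection{Mumford's theorem and characteristic curves}\label{SS:mum}

We use the following standard facts, for which we refer to \cite{Mu} and \cite[Chapter 10]{V1}.

\begin{theorem}\label{thm:mum}
Let $X$ be a smooth projective variety, $Y$ a smooth irreducible variety, $f_1,\ldots,f_r:Y\to X$ morphisms and $m_1,\ldots,m_r$ integers. The set
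\[
\Big\{y\in Y \; \Big| \; \sum m_i[f_i(y)]=0\mbox{ in }\CH_0(X)\Big\}
\]
is a countable union of closed subvarieties. If it equals $Y$, then $\sum m_if_i^*\alpha=0$ for every holomorphic form $\alpha$ of positive degree on $X$.
\end{theorem}

Let $\omega$ be a regular two-form on a smooth irreducible variety $Y$. On the open subset where its rank is maximal, $\ker\omega$ is a subbundle of the tangent bundle. An irreducible {\it algebraic} curve in this open subset will be called {\it characteristic} if it is tangent to $\ker\omega$ at its smooth points. We say that $\omega$ has {\it transcendental kernel} if no characteristic curve passes through a very general point of $Y$.

\begin{proposition}\label{prop:lower}
Let $Y$ be a smooth irreducible variety, $f_1,\ldots,f_r:Y\to S$ morphisms and $m_1,\ldots,m_r$ integers. Set
\[
z_y:=\sum m_i\overline{f_i(y)},\qquad \omega:=\sum m_if_i^*\sigma,
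\]
and let $2\rho>0$ be the generic rank of $\omega$. Then, for very general $y\in Y$:
\begin{itemize}
\item[(a)] $\nil(z_y)\geq\rho$;
\item[(b)] if $\omega$ has transcendental kernel, then $\rk(z_y)\geq\dim(Y)-\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
We represent $o$ by a constant map, which pulls $\sigma$ back to zero.

(a) Apply Theorem \ref{thm:mum} to the cycles $z_y^\rho$ on $S^\rho$ and to $\alpha=\mathrm{pr}_1^*\sigma\wedge\cdots\wedge\mathrm{pr}_\rho^*\sigma$. The induced form on $Y$ is $\omega^\rho\neq0$, so $z_y^\rho\neq0$ for very general $y$.

(b) Fix $n$ and set $m:=\dim(Y)$. The set
\[
\{(y,x_1,\ldots,x_n)\in Y\times S^n \; | \; z_y=\bar x_1+\cdots+\bar x_n\}
\]
is a countable union of closed subvarieties. It suffices to show that $n\geq m-\rho$ if one of them dominates $Y$. In that case, after cutting it down and shrinking, we get a smooth irreducible variety $Y'$, an \'etale morphism $u:Y'\to Y$ and a morphism $g:Y'\to S^n$ such that $(u,g)$ maps $Y'$ into the set above. Theorem \ref{thm:mum} gives
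\[
u^*\omega=g^*\sigma_n,\qquad\mbox{where }\sigma_n:=\sum_j\mathrm{pr}_j^*\sigma .
\]
In particular $\ker dg\subseteq\ker u^*\omega$. If the general fibre of $g$ had positive dimension, the curves in the fibres would give characteristic curves through a general point of $Y$. Hence $dg$ is injective at a general point. Its image there is a subspace $T$ of dimension $m$ in a symplectic vector space of dimension $2n$, and the symplectic form has rank $2\rho$ on $T$. Therefore
\[
m-2\rho=\dim(T\cap T^\perp)\leq\dim(T^\perp)=2n-m. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:bloch}
Let $\Gamma\in\CH^2(S\times S)$ satisfy $\Gamma^*\sigma=0$. The cycles $\Gamma_*\bar x$ have square zero, by \eqref{eq:BV}. If they were all in $\Sigma_1$, the construction in the last proof would give a map $g:Y'\to S$ with $g^*\sigma=0$, so with image in a curve. Then $\Gamma_*A(S)$ would be finite-dimensional in the sense of Roitman, and hence zero by \cite[\S\,2]{V4}. This is the link with Bloch's conjecture mentioned in the Introduction. It is not used below.
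\end{remark}

\section{The holonomy of a perturbed fibration}\label{S:hol}

We now give a criterion for a two-form on a threefold to have transcendental kernel.

Let $V$ be a smooth irreducible quasi-projective surface with a nowhere vanishing regular two-form $\sigma_V$. Let $\pi:W\to V$ be a smooth projective family of connected curves $\Gamma_v$, and let $\eta$ be a regular two-form on $W$. Fix $p\in V$ and a small ball $U$ around $p$. For $\gamma\in H_1(\Gamma_p,\ZZ)$, integrating $\eta$ along the parallel transports of $\gamma$ gives a holomorphic one-form $\lambda_\gamma$ on $U$. Explicitly, if $u_1,u_2$ are coordinates on $U$, if $s$ is a local coordinate along the fibres, and if
\begin{equation}\label{eq:eta}
\eta=ds\wedge(\eta_1du_1+\eta_2du_2)+\eta_0\,du_1\wedge du_2,
\end{equation}
then $\lambda_\gamma=\sum_i\big(\int_\gamma\eta_i\,ds\big)du_i$. We define a holomorphic vector field $X_\gamma$ on $U$ by
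\[
\iota_{X_\gamma}\sigma_V=-\lambda_\gamma .
\]

\begin{proposition}\label{prop:hol}
Assume that the real Lie algebra generated by the $X_\gamma$ contains a field $Z$ that vanishes at $p$ and whose linear part at $p$ has eigenvalues $1$ and $-1$. Then
\[
\omega_\eps:=\pi^*\sigma_V+\eps\eta
\]
has transcendental kernel for all sufficiently small real $\eps>0$.
\end{proposition}

The proof occupies the rest of the section.

\subsection{The holonomy to first order}\label{SS:first}

After shrinking $U$, we can find a smooth, locally closed algebraic surface $B\subset W$, an analytic open subset of which is mapped isomorphically onto $U$ by $\pi$. We identify this subset with $U$, and we may assume that $\overline U$ is compact and that $B$ is transverse to the fibres along $\overline U$.

For $\eps$ in a small disc $D\subset\CC$, the form $\omega_\eps$ has no zeros on $\pi^{-1}(U)$. Its kernel is then a regular foliation by curves $\F_\eps$, transverse to $U$. Together the $\F_\eps$ form a holomorphic foliation by curves of $\pi^{-1}(U)\times D$, having $\Gamma_p\times\{0\}$ as a leaf. The holonomy along a loop $\gamma$ in this leaf is a holomorphic germ
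\[
(u,\eps)\longmapsto(h_{\gamma,\eps}(u),\eps)
\]
at $(p,0)\in U\times D$. Since $\F_0$ is the fibration $\pi$, we have $h_{\gamma,0}=\mathrm{id}$.

\begin{lemma}\label{lem:first}
One has $h_{\gamma,\eps}(u)=u+\eps X_\gamma(u)+O(\eps^2)$, uniformly near $p$.
\end{lemma}

\begin{proof}
In the coordinates of \eqref{eq:eta}, the kernel of $\omega_\eps$ is spanned by $\partial_s+\zeta$, where $\zeta$ is the combination of $\partial_{u_1},\partial_{u_2}$ determined by
\[
\iota_\zeta(\sigma_V+\eps\eta_0\,du_1\wedge du_2)=-\eps(\eta_1du_1+\eta_2du_2).
\]
The leaves are the solutions of $du/ds=\zeta$. As $\zeta=O(\eps)$, the displacement of $u$ along a lift of $\gamma$ agrees up to $O(\eps^2)$ with the integral of the first-order term of $\zeta\,ds$ along $\gamma$ in the fibre $\Gamma_u$. This integral is $\eps X_\gamma(u)$.
\end{proof}

\subsection{A hyperbolic fixed point}\label{SS:hyp}

Choose loops $\gamma_1,\ldots,\gamma_r$ generating $H_1(\Gamma_p,\ZZ)$. Let $U'\subset U$ be a ball around $p$ on which all the $h_{\gamma_j,\eps}$ are defined and injective for small $\eps$. Let $G_\eps$ be the set of finite compositions of the maps $h_{\gamma_j,\eps}^{\pm1}$, each taken on the open subset of $U'$ where all intermediate images lie in $U'$. Every $g\in G_\eps$ is holomorphic and injective, and $g(u)$ lies on the leaf of $\F_\eps$ through $u$.

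\begin{lemma}\label{lem:fixed}
Under the hypothesis of Proposition \ref{prop:hol}, for every sufficiently small real $\eps>0$ some $g_\eps\in G_\eps$ has a fixed point $p_\eps$ at which $dg_\eps$ has an eigenvalue of modulus greater than one.
\end{lemma}

\begin{proof}
Write $\phi^t_X$ for the flow of a holomorphic vector field $X$ at real time $t$. Call a field $X$ on $U'$ {\it attainable} if the following holds. Whenever $K\subset U'$ is compact and the trajectories starting in $K$ stay in $U'$ between the times $0$ and $t$, there are maps $g_\eps\in G_\eps$, defined near $K$ for all small $\eps>0$, that converge to $\phi_X^t$ uniformly on $K$ as $\eps\to0$.

Each $X_{\gamma_j}$ is attainable. Indeed, by Lemma \ref{lem:first} and the convergence of Euler's method, we can take $g_\eps=h_{\gamma_j,\eps}^{\lfloor t/\eps\rfloor}$. Real multiples of attainable fields are clearly attainable.

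Suppose that $X$ and $Y$ are attainable. The flow of $X+Y$ at time $t$ is the limit, as $k\to\infty$, of $(\phi_X^{t/k}\circ\phi_Y^{t/k})^k$. Up to exchanging $X$ and $Y$, the flow of $[X,Y]$ at time $t$ is the limit of
\[
\big(\phi_Y^{-s}\circ\phi_X^{-s}\circ\phi_Y^{s}\circ\phi_X^{s}\big)^k,\qquad s=\sqrt{|t|/k}.
\]
Both limits are uniform on a compact neighbourhood of $K$, and for large $k$ all the intermediate trajectories stay in $U'$. For fixed $k$ we may approximate each of the finitely many factors by elements of $G_\eps$. Letting $k$ tend to infinity slowly enough as $\eps\to0$, we see that $X+Y$ and $[X,Y]$ are attainable.

Thus $Z$ is attainable, and there are $g_\eps\in G_\eps$ converging to $\phi_Z^1$ on a small closed ball around $p$. These maps are holomorphic, so their derivatives converge near $p$ as well. The map $\phi_Z^1$ fixes $p$, with eigenvalues $\exp(1)$ and $\exp(-1)$. Since neither equals $1$, the map $g_\eps$ has a fixed point $p_\eps\to p$ for small $\eps$, and the eigenvalues of $dg_\eps$ at $p_\eps$ tend to $\exp(\pm1)$.
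\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hol}]
Fix $\eps$, $g:=g_\eps$ and $p_\eps$ as in Lemma \ref{lem:fixed}, and embed $W$ in a projective space. For each $\delta$, the union $W_\delta$ of the characteristic curves of $\omega_\eps$ of degree at most $\delta$ is constructible, because the closures of these curves form a constructible subset of a Chow variety. It is enough to show that no $W_\delta$ is Zariski dense.

Assume that $W_\delta$ contains a dense Zariski open subset of $W$. As $\F_\eps$ is transverse to $U$, the leaf through $u$ meets $W_\delta$ for all $u$ in a dense subset of $U$. By analytic continuation, such a leaf is contained in an irreducible projective curve of degree at most $\delta$. By transversality this curve does not lie in $\overline B$. By B\'ezout's theorem the leaf therefore meets $U$ in at most $m:=\delta\deg(\overline B)$ points.

If such a point $u$ is close enough to $p_\eps$, the iterates $g^k(u)$, $0\leq k\leq m!$, are defined and lie on its leaf. Two of the points $u,g(u),\ldots,g^m(u)$ must coincide. Since $g$ is injective, it follows that $g^{m!}(u)=u$. By continuity $g^{m!}$ is the identity near $p_\eps$, which contradicts Lemma \ref{lem:fixed}.
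\end{proof}

\section{The periods of two families of elliptic curves}\label{S:periods}

Here we produce the vector field $Z$ required in Proposition \ref{prop:hol}.

\subsection{Elliptic families on $S$}\label{SS:fam}

By an {\it elliptic family} on $S$ we mean a smooth projective family $\E\to T$ of curves of genus one over a smooth irreducible affine curve, with a dominant morphism $e:\E\to S$ that maps each fibre birationally onto its image. Two families are {\it distinct} if they have only finitely many image curves in common. We need the case of genus one of the main theorem of \cite{CG}.

\begin{theorem}[Chen--Gounelas]\label{thm:CG}
Every complex projective $K3$ surface carries infinitely many distinct elliptic families with nonconstant $j$-invariant.
\end{theorem}

Fix three such families $\E_i\to T_i$, with maps $e_i:\E_i\to S$, for $i=1,2,3$. For $i<k$, let $V_{ik}$ be an irreducible component of $\E_i\times_S\E_k$ dominating $S$. It is a surface, generically finite over $\E_i$ and over $\E_k$. Moreover
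\begin{equation}\label{eq:dom}
V_{ik}\longrightarrow T_i\times T_k\quad\mbox{is dominant.}
\end{equation}
Indeed, otherwise its general fibres would be curves, and their images in $S$ would be infinitely many curves common to the two families.

Let $V$ be any smooth irreducible quasi-projective surface with a dominant morphism to $V_{12}$, such that the induced maps $x:V\to S$ and $V\to T_1\times T_2$ are \'etale. Set $\sigma_V:=x^*\sigma$. For $i=1,2$ and $v\in V$, denote by $E_{i,v}$ the corresponding fibre of $\E_i$.

Let $p\in V$ be a general point. Choose an oriented basis $c_i,c_i'$ of $H_1(E_{i,p},\ZZ)$ and transport it to nearby fibres. The corresponding period ratio $\tau_i$ takes values in the upper half plane. It is a local coordinate on $T_i$, because the $j$-invariant is nonconstant and $p$ is general. Thus $\tau_1,\tau_2$ are coordinates on $V$ near $p$. Write
\begin{equation}\label{eq:theta}
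e_i^*\sigma=\theta_i\wedge d\tau_i,
\end{equation}
where $\theta_i$ is a relative holomorphic one-form, nonzero on $E_{i,p}$. Define functions $a_i,b_i$ of $\tau_i$, up to additive constants, by
\[
da_i=\Big(\int_{c_i}\theta_i\Big)d\tau_i,\qquad db_i=\Big(\int_{c'_i}\theta_i\Big)d\tau_i .
\]
Then
\begin{equation}\label{eq:ab}
db_i=\tau_i\,da_i\quad\mbox{and}\quad da_i(p)\neq0 .
\end{equation}

\subsection{The Lie algebra generated by the periods}\label{SS:lie}

For a function $H$, let $X_H$ be the Hamiltonian field defined by $\iota_{X_H}\sigma_V=dH$. Let $\g$ be the {\it real} Lie algebra of germs at $p$ generated by
\[
X_{a_1},\quad X_{b_1},\quad X_{a_2},\quad X_{b_2}.
\]

Choose coordinates $u,v$ centred at $p$ with $\sigma_V=du\wedge dv$. Through $H\mapsto X_H$ we identify the Lie algebra of formal Hamiltonian fields at $p$ with $\HH:=\CC[[u,v]]/\CC$, endowed with the Poisson bracket. It is filtered by the subspaces $\HH_k$, $k\geq1$, of series vanishing to order at least $k$, and we give it the topology defined by this filtration. Thus $\HH_1=\HH$, and $\HH_2$ consists of the fields vanishing at $p$. The quotient $P_k:=\HH_k/\HH_{k+1}$ is the space of binary forms of degree $k$, and $\{P_j,P_k\}\subseteq P_{j+k-2}$, with $P_0=0$. The elements of $P_1$ act as directional derivatives. The Lie algebra $P_2\simeq\mathfrak{sl}_2(\CC)$ acts irreducibly on every $P_k$.

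Since $\tau_i(p)\notin\RR$, it follows from \eqref{eq:ab} that $da_i(p)$ and $db_i(p)$ span the complex line $\CC\,d\tau_i(p)$ over $\RR$. Therefore
\begin{equation}\label{eq:trans}
\g\longrightarrow P_1=\HH/\HH_2\quad\mbox{is surjective.}
\end{equation}

We first study the complex span of $\g$.

\begin{lemma}\label{lem:complex}
The complex Lie algebra $L:=\g+\sqrt{-1}\,\g$ is dense in $\HH$.
\end{lemma}

\begin{proof}
Let $Q_k\subseteq P_k$ be the image of $L\cap\HH_k$. We must show that $Q_k=P_k$ for all $k$. For $k=1$ this follows from \eqref{eq:trans}. The function $b_i-\tau_i(p)a_i$ has differential $(\tau_i-\tau_i(p))\,da_i$. Its leading term is therefore a nonzero multiple of the square of the linear form $d\tau_i(p)$. The squares of two independent linear forms generate the Lie algebra $P_2$, so $Q_2=P_2$.

By irreducibility, each $Q_k$ is now either zero or $P_k$. If $Q_k\neq0$ for some $k\geq3$, then brackets with $Q_1$ give $Q_3=P_3$. Since $\{P_3,P_k\}\neq0$ for all $k\geq 1$, we are then done by induction. It remains to exclude the case
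\begin{equation}\label{eq:five}
L\cap\HH_3=0 .
\end{equation}

Assume \eqref{eq:five}. Then $L\cap\HH_2\simeq\mathfrak{sl}_2(\CC)$ has an invariant complement $L'$ in $L$, isomorphic to the standard representation. As $\bigwedge^2L'$ is the trivial representation, which does not occur in $L$, we have $[L',L']=0$. The elements of $L$ are convergent, so there are holomorphic coordinates at $p$ in which $L'$ consists of the constant vector fields. In these coordinates $\sigma_V$ has a constant coefficient, since $L'$ preserves it. All fields in $L$ are affine, since $[L,L']\subseteq L'$. Hence $a_i$ and $b_i$ are polynomials of degree at most two.

For a constant $c$ near $\tau_i(p)$, the polynomial $b_i-ca_i$ is nonconstant, and by \eqref{eq:ab} its differential vanishes along the curve $\{\tau_i=c\}$. Up to an additive constant, it is thus the square of a nonconstant affine function, and this curve is a piece of a line. The quadratic parts of the $b_i-ca_i$ form a linear family of squares of linear forms. They are all proportional, because the conic of squares in $\PP(\Sym^2\CC^2)$ contains no line. So the level curves of $\tau_i$ are parallel lines, that is, $\tau_i$ is a function of a linear form $\ell_i$. Then $a_i$ and $b_i$ are polynomials of degree at most two in $\ell_i$, and $\tau_i=db_i/da_i$ is a M\"obius function of $\ell_i$. Writing $\ell_i=M_i(\tau_i)$, with $M_i$ a M\"obius transformation, we obtain
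\begin{equation}\label{eq:moeb}
\sigma_V=\kappa\,dM_1(\tau_1)\wedge dM_2(\tau_2),\qquad \kappa\in\CC^*.
\end{equation}

We show that \eqref{eq:moeb} is incompatible with the algebraicity of $\sigma_V$. The $j$-invariants $j_i=j(\tau_i)$ are algebraically independent rational functions on $V$. Hence the rational function
\[
\frac{\sigma_V}{dj_1\wedge dj_2}=\kappa\,\frac{M_1'(\tau_1)}{j'(\tau_1)}\cdot\frac{M_2'(\tau_2)}{j'(\tau_2)}
\]
is algebraic over $\CC(j_1,j_2)$. Fixing a general value of $\tau_2$ and continuing analytically, we find that the meromorphic function $f:=M_1'/j'$ on the upper half plane is algebraic over $\CC(j)$. All its translates under $\SL_2(\ZZ)$ satisfy the same equation. So $f$, and with it the form $dM_1=f\,dj$, is invariant under a subgroup of finite index. But $dM_1$ is a rational form on $\PP^1$ with exactly one pole, and a subgroup of finite index of $\SL_2(\ZZ)$ has no fixed point on $\PP^1$. This contradiction excludes \eqref{eq:five}.
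\end{proof}

Only real flows are available in Lemma \ref{lem:fixed}, so we need the same statement for $\g$ itself.

\begin{proposition}\label{prop:real}
The real Lie algebra $\g$ is dense in $\HH$. In particular, it contains a field vanishing at $p$ whose linear part has eigenvalues $1$ and $-1$.
\end{proposition}

\begin{proof}
Let $\widehat\g$ be the closure of $\g$ in $\HH$. As real vector spaces, $\HH$ and $\widehat\g$ are linearly compact, that is, duals of discrete vector spaces. A continuous linear map between such spaces is a transpose. It therefore has closed image, and it is a homeomorphism if it is bijective. By Lemma \ref{lem:complex}, the map
\[
\mu:\widehat\g\oplus\widehat\g\longrightarrow\HH,\qquad (F,G)\longmapsto F+\sqrt{-1}\,G
\]
is thus surjective. It follows that $I:=\widehat\g\cap\sqrt{-1}\,\widehat\g$ is a closed complex ideal of $\HH$.

Suppose that $I=0$. Then $\mu$ is a homeomorphism, and
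\[
\chi(F+\sqrt{-1}\,G):=F-\sqrt{-1}\,G
\]
defines a continuous antilinear involution of the Lie algebra $\HH$. Hence $\chi(\HH_2)$ is a proper open subalgebra, so it contains $\HH_k$ for large $k$. For $F\notin\HH_2$, the bracket with $F$ induces a surjection $P_{k+1}\to P_k$ for each $k\geq1$. If $\chi(\HH_2)$ contained such an $F$, descending induction on $k$ would give $\chi(\HH_2)=\HH$. Therefore $\chi(\HH_2)\subseteq\HH_2$, and $\chi$ induces an antilinear map of $P_1$. By \eqref{eq:trans} this map is the identity, which is absurd.

So $I\neq0$. By differentiating a nonzero element of $I$ repeatedly, we find $F\in I\setminus\HH_2$. The brackets with $F$ then show that $I\cap\HH_k$ surjects onto $P_k$ for every $k$. As $I$ is closed, $I=\HH$, and so $\widehat\g=\HH$.

For the last assertion, take an element of $\g$ congruent to $uv$ modulo $\HH_3$.
\end{proof}

\section{Triangles of elliptic curves}\label{S:triangles}

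We combine the previous two sections to obtain cycles of square zero and rank two, and then deduce the main result.

\subsection{The threefold of triangles}\label{SS:W}

We keep the three families of \S\,\ref{SS:fam}. By \eqref{eq:dom}, each of the threefolds
\[
V_{12}\times T_3,\qquad V_{13}\times T_2,\qquad V_{23}\times T_1
\]
is dominant and generically finite over $T_1\times T_2\times T_3$. Let $W_0$ be an irreducible component of their fibre product over $T_1\times T_2\times T_3$ that dominates the base. Then $W_0$ is a threefold dominating each of the three factors. A point of $W_0$ consists of one curve from each family and, for each pair of these curves, a point on each with the same image in $S$.

We pass to a convenient birational model. Let $V$ be a model of the algebraic closure of $\CC(V_{12})$ in $\CC(W_0)$. After shrinking $V$, we may assume that it is as in \S\,\ref{SS:fam}, and that $W_0$ is birational over $V$ to a smooth projective family of connected curves
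\[
\pi:W\longrightarrow V,\qquad \Gamma_v=\pi^{-1}(v).
\]
For $i=1,2$, the rational map $W\dashrightarrow V_{i3}\to\E_i$ lies over $V\to T_i$ and is a morphism on the generic fibre of $\pi$. Shrinking $V$ again, we may assume that it is a morphism $q_i:W\to\E_i$. The vertices of the triangle are the three maps
\[
x:W\to V\to S,\qquad y_1:=e_1\circ q_1,\qquad y_2:=e_2\circ q_2 .
\]

\begin{lemma}\label{lem:H1}
For all $v\in V$, the map
\[
(q_1,q_2)_*:H_1(\Gamma_v,\RR)\longrightarrow H_1(E_{1,v},\RR)\oplus H_1(E_{2,v},\RR)
\]
is surjective.
\end{lemma}

\begin{proof}
This is a morphism of local systems, so we may take $v$ very general. Since $W_0$ dominates $V_{12}\times T_3$, the map $\Gamma_v\dashrightarrow T_3$ is nonconstant, and so is $\Gamma_v\dashrightarrow V_{i3}$. As $W$ dominates $V_{i3}$, which is generically finite over $\E_i$, the map $q_i:\Gamma_v\to E_{i,v}$ is nonconstant. The curves $E_{1,v}$ and $E_{2,v}$ are not isogenous, because their $j$-invariants are independent functions of $v$. The image of the Jacobian of $\Gamma_v$ in the product of their Jacobians surjects onto both factors, so it is the whole product.
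\end{proof}

\begin{proposition}\label{prop:tri}
For a positive integer $N$ and $w\in W$, set
\[
z_w:=N\,\overline{x(w)}+\overline{y_1(w)}+\overline{y_2(w)},\qquad \omega:=Nx^*\sigma+y_1^*\sigma+y_2^*\sigma .
\]
\begin{itemize}
\item[(a)] For general $w$, one has $z_w^2=0$ and $z_w\in\Sigma_2$.
\item[(b)] If $N$ is large enough, $\omega$ has generic rank two and transcendental kernel.
\end{itemize}
In particular, $\nil(z_w)=1$ and $\rk(z_w)=2$ for large $N$ and very general $w$.
\end{proposition}

\begin{proof}
(a) For general $w$, any two of the three vertices are images of points on one fibre of an elliptic family. Lemma \ref{lem:ell} gives $z_w^2=0$. It also gives $N\overline{x(w)}+\overline{y_1(w)}\in\Sigma_1$, so that $z_w\in\Sigma_2$.

(b) Put $\eta:=y_1^*\sigma+y_2^*\sigma$. In the notation of Proposition \ref{prop:hol} we have $\omega=N\omega_{1/N}$. For large $N$ this is a nonzero two-form on a threefold, so its generic rank is two. By \eqref{eq:theta}, near a general point $p\in V$ we have
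\[
\lambda_\gamma=\Big(\int_{q_{1*}\gamma}\theta_1\Big)d\tau_1+\Big(\int_{q_{2*}\gamma}\theta_2\Big)d\tau_2 .
\]
By Lemma \ref{lem:H1}, the real span of these forms is that of $da_1,db_1,da_2,db_2$. So the fields $X_\gamma$ generate the real Lie algebra $\g$ of \S\,\ref{SS:lie}, and (b) follows from Propositions \ref{prop:real} and \ref{prop:hol}.

The last assertion follows from (a), (b) and Proposition \ref{prop:lower}.
\end{proof}

\subsection{Cycles with given rank and nilpotence index}\label{SS:main}

\begin{theorem}\label{thm:main}
Let $S$ be any complex projective $K3$ surface and let $d,n$ be integers with $1\leq d\leq n\leq 2d$. Then there is a cycle $z\in A(S)$ with $\nil(z)=d$ and $\rk(z)=n$.
\end{theorem}

\begin{proof}
Set $r:=n-d$ and $s:=2d-n$, so that $r+s=d$ and $2r+s=n$. Fix $N$ as in Proposition \ref{prop:tri}(b). For a very general point of $Y:=W^r\times S^s$, consider
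\[
z:=z_{w_1}+\cdots+z_{w_r}+\bar x_1+\cdots+\bar x_s .
\]
By Proposition \ref{prop:tri}(a) and \eqref{eq:BV}, this is a sum of $d$ elements of square zero in the commutative algebra $R$, and it lies in $\Sigma_{2r+s}$. Hence $\nil(z)\leq d$ and $\rk(z)\leq n$.

The two-form on $Y$ attached to this family is the sum of the pullbacks of $\omega$ and $\sigma$ from the factors. Its generic rank is $2d$, and its kernel is the direct sum of the kernels of $\omega$ on the $r$ copies of $W$. A characteristic curve in $Y$ therefore projects onto a dense subset of a characteristic curve in at least one copy of $W$. By Proposition \ref{prop:tri}(b), the form on $Y$ has transcendental kernel. Proposition \ref{prop:lower} now gives
\[
\nil(z)\geq d\quad\mbox{and}\quad\rk(z)\geq(3r+2s)-d=n. \qedhere
\]
\end{proof}

\begin{remark}
By Lemma \ref{lem:ell}, we have $N\overline{x(w)}=\bar y_0$ for some point $y_0\in S$. So every projective $K3$ surface contains three points $y_0,y_1,y_2$ such that $\bar y_i+\bar y_k\in\Sigma_1$ for all $i,k$, whereas $\bar y_0+\bar y_1+\bar y_2\notin\Sigma_1$.
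\end{remark}

\begin{remark}
The inequality $d\leq n$ in Theorem \ref{thm:main} is necessary, by \eqref{eq:impl}. The inequality $n\leq2d$ comes from our construction. We do not decide whether $\rk(z)$ is bounded by any function of $\nil(z)$.
\end{remark}

\section{On Voisin's filtration for the Hilbert schemes of a $K3$ surface}\label{S:hilb}

We finish by translating Theorem \ref{thm:main} to $X=S^{[n]}$. Recall from \cite{V3} that the {\it orbit} $O_\xi$ of a point $\xi\in X$ is the set of points rationally equivalent to $\xi$ in $X$. It is a countable union of closed subvarieties. Voisin's filtration is defined by letting $S_i\CH_0(X)\subseteq\CH_0(X)_\QQ$ be the span of the classes of the points with $\dim(O_\xi)\geq i$.

\begin{theorem}\label{thm:hilb}
Let $S$ be any complex projective $K3$ surface and $n\geq2$. Then there is a point $\xi\in S^{[n]}$ whose orbit under rational equivalence is countable and whose class lies in $S_{\lfloor n/2\rfloor}\CH_0(S^{[n]})$.
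\end{theorem}

\begin{proof}
Set $d:=\lceil n/2\rceil$ and let $z=\bar x_1+\cdots+\bar x_n$ be as in Theorem \ref{thm:main}. Let $\xi$ be a subscheme with associated cycle $x_1+\cdots+x_n$.

The fibres of the Hilbert--Chow morphism are rationally chain connected. It therefore identifies $\CH_0(S^{[n]})_\QQ$ with $\CH_0(\Sym^n(S))_\QQ\simeq R_n$. Using \eqref{eq:BV} and $z^{d+1}=0$, we get
\[
[\xi]=\prod_{i=1}^n(o+\bar x_i)=\sum_{k=0}^d\frac{z^k}{k!}\,o^{\,n-k}\ \in\ o^{\,n-d}R_d .
\]
The space $o^{\,n-d}R_d$ is spanned by the classes of subschemes whose cycle consists of $d$ arbitrary points and $n-d$ points on a fixed rational curve. Moving the latter points shows that these subschemes have orbits of dimension at least $n-d=\lfloor n/2\rfloor$. Hence $[\xi]\in S_{\lfloor n/2\rfloor}\CH_0(S^{[n]})$.

For the orbit we argue as in \cite{V2}. By the incidence correspondence, every point of $O_\xi$ defines a cycle of class $z+no$ on $S$. Suppose that $O_\xi$ contains a complete irreducible curve $C$. If the subschemes parametrized by $C$ sweep out a curve in $S$, then one of them contains a point of class $o$, by \eqref{eq:o}, and $z\in\Sigma_{n-1}$. Otherwise $C$ is contracted by the Hilbert--Chow morphism, so that $z\in2\bar u+\Sigma_{n-2}$ for some $u\in S$. Every point of $S$ lies on a curve of geometric genus at most one, namely on a member of an elliptic family or on a component of a limit of such members. Hence $2\bar u\in\Sigma_1$ by Lemma \ref{lem:ell}, and again $z\in\Sigma_{n-1}$. Both cases contradict $\rk(z)=n$, so $O_\xi$ is countable.
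\end{proof}

\end{document}
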